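# Tensor products of rationally good traces: a proof by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Handelman proved that, under divisibility hypotheses, the tensor product of two traces on dimension groups is good as soon as each trace becomes good over the rationals. We give a short elementary proof of both forms of this theorem, for order unit goodness and for goodness. The required lift is constructed by one identity that clears a denominator and two divisions with remainder. The argument uses no trace simplices, pure traces or Banach spaces. The second form holds for arbitrary partially ordered abelian groups.

## 1. The theorem

### Definitions

An *ordered group* is a partially ordered abelian group. We write $[0,b]=\{x:0\le x\le b\}$, and $\pm x\le b$ means $-b\le x\le b$. For $p\in G^+$, the order ideal generated by $p$ is
$$I(p)=\{g\in G:\ \pm g\le Np\text{ for some }N\ge1\},$$
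and $p$ is an *order unit* if $I(p)=G$.

A *dimension group* is a directed ordered group with the following two properties.

- *Unperforation:* if $nx\ge0$ for some $n\ge1$, then $x\ge0$.
- *Riesz decomposition:* $[0,b+b']=[0,b]+[0,b']$ for all $b,b'\ge0$.

A *trace* is a nonzero positive homomorphism $\sigma:G\to\mathbb R$. It is strictly positive on order units. A *lift* of a number $s\in\sigma(G)$ is an element $g$ with $\sigma(g)=s$. An element $b\in G^+$ is *good* if every number in $\sigma(G)\cap[0,\sigma(b)]$ has a lift in $[0,b]$. The trace is *good* if all positive elements are good, and *order unit good* if all order units are good. We write $\sigma_{\mathbb Q}$ for the extension of $\sigma$ to $G\otimes\mathbb Q$.

A dimension group with order unit is *approximately divisible* if every order unit has the form $2a+3b$ with $a,b$ order units. Section 2 also covers the equivalent definition by density in a space of affine functions. A dimension group is *nearly divisible* if $I(p)$ is approximately divisible for every nonzero $p\ge0$.

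The positive cone of $G\otimes H$ consists of the finite sums of tensors $g\otimes h$ with $g,h\ge0$. In particular, tensoring an inequality with a positive element preserves it.

### Statement

**Theorem** (Handelman [H, Propositions 2.1 and 2.5]). *Let $G$ and $H$ be dimension groups with order units, and let $\sigma$ and $\tau$ be traces on them.*

**(a)** *If $G$ and $H$ are approximately divisible, and $\sigma_{\mathbb Q}$ and $\tau_{\mathbb Q}$ are order unit good, then $\sigma\otimes\tau$ is order unit good on $G\otimes H$.*

**(b)** *Suppose that $G$ and $H$ are nearly divisible and that $\sigma_{\mathbb Q}$ and $\tau_{\mathbb Q}$ are good. Suppose also that $\sigma(I)=\sigma(G)$ and $\tau(J)=\tau(H)$ for all nonzero order ideals $I\subseteq G$ and $J\subseteq H$. Then $\sigma\otimes\tau$ is good on $G\otimes H$.*

In (b), Handelman also assumes that the traces are faithful. This already follows from the condition on ideals. The theorem is the lead result of [H]; the other topics of that paper are not treated here.

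### Previous work

Akin [A] introduced good measures on Cantor sets and proved that a product of good measures is good. Bezuglyi and Handelman [BH] transferred the notion to dimension groups. They proved a corresponding product theorem for order unit good traces on approximately divisible groups [BH, §5].

Handelman's theorem is stronger because neither factor need be good. For example, let $1,\alpha,\beta$ be rationally independent, and give $\mathbb Z^2+\mathbb Z(\alpha,\beta)$ the strict order from $\mathbb R^2$. A coordinate projection is then not good, although its rational extension is [BH, Example 1]. By the theorem, its tensor square is good.

The only earlier proof that I know is Handelman's. Numbering and descriptions here refer to the arXiv version of [H]. His proof of (a) has four ingredients:

1. the criterion [BH, Proposition 1.7], used in both directions, that a trace is order unit good exactly when its kernel has dense image in a certain hyperplane of the Banach space of affine functions on the trace simplex;
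2. density of the tensor product of the two affine function spaces in that of $G\otimes H$, obtained from the description of pure traces on a tensor product;
3. a computation of the kernel of a tensor product of quotient maps (Lemma 2.2);
4. an argument controlling codimension under Banach space completion.

For (b) he adds a criterion for goodness in terms of order ideals (Proposition 1.1) and a lemma on sums of order ideals (Lemma 1.2). He then proves that the divisibility properties pass to tensor products (Lemma 2.3) and analyses the order ideals of $G\otimes H$ (Lemma 2.4).

### What is new

The proof below uses none of these results. The new point is that no approximation theorem is needed. It is enough to lift certain remainders with a loss of a *constant factor*, and a two-term formula does this (Lemma 1). Division with remainder then gives an exact lift in the required interval (Proposition 2). Both parts of the theorem follow by adding good elements.

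The only outside result used in Section 3 is a standard fact that is also background in [H]: *the tensor product of two dimension groups is a dimension group* [GH, §2]. It enters only in the last step of (a). The proof of (b) is entirely self-contained, and extends (b) to groups with no interpolation, unperforation or order unit (Section 4).

Three ideas are borrowed. That divisibility in one factor can absorb denominators from the other is present, in limiting form, in Handelman's proof. Adding good elements in order to reduce to a generating set comes from [BH, Lemma 1.3 and Corollary 1.4]. Condition (D) below is the *almost divisibility* used in the theory of Cuntz semigroups; see [APT].

## 2. The hypotheses in elementary form

Let $G$ be an ordered group with a trace $\sigma$. Consider two conditions on an element $p\in G^+$.

> **(D)** For every $n\ge1$ there is $e\in G^+$ with $ne\le p\le(n+1)e$.
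>
> **(Q)** For every $s\in\sigma(G)\cap[0,\sigma(p)]$ there are $n\ge1$ and $x\in[0,np]$ with $\sigma(x)=ns$.

If $p$ is an order unit, then so is the element $e$ in (D).

*Under the hypotheses of (a), all order units of $G$ and $H$ satisfy (D) and (Q). Under those of (b), all positive elements do.*

For (Q), goodness of $p$ for $\sigma_{\mathbb Q}$ gives a lift $y\in G\otimes\mathbb Q$ of $s$ with $0\le y\le p$. Choose $n\ge 1$ with $ny\in G$, and put $x=ny$.

For (D), iterate the decomposition $p=2a+3b$, working inside $I(p)$ in case (b). This gives $p=\sum N_ja_j$ with $a_j\ge0$ and integers $N_j\ge n^2$. The integers $M_j=\lfloor N_j/n\rfloor$ are at least $n$, so $nM_j\le N_j\le(n+1)M_j$. Take $e=\sum M_ja_j$.

Approximate divisibility can also be defined as uniform density of $G$ in the continuous affine functions on its space of normalized traces. That definition gives (D) just as directly. Choose $e$ with $\rho(p)/(n+1)<\rho(e)<\rho(p)/n$ for all normalized traces $\rho$. Then use the fact that, in an unperforated group with order unit, an element that is strictly positive at every trace is positive [G, Corollary 4.13].

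## 3. Proof of the theorem

Put $K=G\otimes H$ and $\varphi=\sigma\otimes\tau$. In the next three statements, $G$ and $H$ are arbitrary ordered groups with traces $\sigma$ and $\tau$.

**Lemma 1 (clearing a denominator).** *Let $e\in G$ be an order unit satisfying (Q), and let $h\in H^+$ satisfy (D). If $s\in\sigma(G)\cap[0,\sigma(e)]$, then $s\,\tau(h)$ has a lift $z\in K$ with $\pm z\le 2\,e\otimes h$.*

*Proof.* Choose any $g\in G$ with $\sigma(g)=s$. By (Q), there are $n\ge1$ and $x\in[0,ne]$ with $\sigma(x)=ns$. After multiplying $n$ and $x$ by the same large integer, we also have $\pm g\le ne$. By (D), we can write $h=nf+f'$ with $0\le f'\le f$. Put
$$z=x\otimes f+g\otimes f'.$$
Then $\varphi(z)=ns\,\tau(f)+s\,\tau(f')=s\,\tau(h)$, and
$$\pm z\ \le\ ne\otimes f+ne\otimes f'\ \le\ 2\,e\otimes nf\ \le\ 2\,e\otimes h.\qquad\blacksquare$$

**Proposition 2.** *Suppose that all order units of $G$ and $H$ satisfy (D) and (Q). Then $p\otimes q$ is good for all order units $p\in G$ and $q\in H$.*

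*Proof.* Let $\gamma\in\varphi(K)$, with $\gamma=\theta\,\varphi(p\otimes q)$ and $0\le\theta\le1$. We must lift $\gamma$ to $[0,p\otimes q]$. The cases $\theta=0$ and $\theta=1$ are trivial, so assume $0<\theta<1$.

Every element of $H$ is a difference of order units. Hence
$$\gamma=\sum_{i=1}^k s_i\,\tau(h_i)$$
with $s_i\in\sigma(G)$ and order units $h_i\in H$. Fix an integer $C$ with $2(q+h_1+\dots+h_k)\le Cq$. Then choose $n$ so large that
$$\theta n-2C\ge0\qquad\text{and}\qquad\theta(n+1)+2C\le n.\tag{1}$$
By (D), there is an order unit $e$ with $ne\le p\le(n+1)e$. Put $w=e\otimes q$.

Now divide with remainder twice:
$$s_i=m_i\,\sigma(e)+r_i,\qquad\quad\sum_i m_i\,\tau(h_i)=m\,\tau(q)+r.$$
Here $m_i$ and $m$ are integers, $r_i\in\sigma(G)\cap[0,\sigma(e))$, and $r\in\tau(H)\cap[0,\tau(q))$. Substitution gives
$$\gamma=m\,\varphi(w)+\sigma(e)\,r+\sum_i r_i\,\tau(h_i).$$

By Lemma 1, each $r_i\,\tau(h_i)$ has a lift $z_i$ with $\pm z_i\le2\,e\otimes h_i$. By the same lemma with the two factors exchanged, $\sigma(e)\,r$ has a lift $z_0$ with $\pm z_0\le2\,e\otimes q$. Therefore
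$$c=mw+z_0+z_1+\dots+z_k$$
is a lift of $\gamma$. By the choice of $C$,
$$(m-C)\,w\le c\le(m+C)\,w.\tag{2}$$

Applying $\varphi$ to (2) shows that $m$ is within $C$ of the number
$$\gamma/\varphi(w)=\theta\,\sigma(p)/\sigma(e)\in[\theta n,\ \theta(n+1)].$$
So (1) gives $m-C\ge0$ and $m+C\le n$. Now (2) yields $0\le c\le nw\le p\otimes q$. $\blacksquare$

**Lemma 3.** *Let $w\in K^+$ be good and let $d\in K^+$. If $d$ is good, or if $d\le w$, then $w+d$ is good.*

*Proof.* Let $\gamma\in\varphi(K)\cap[0,\varphi(w+d)]$. If $\gamma\ge\varphi(d)$, lift $\gamma-\varphi(d)$ to $[0,w]$ and add $d$. If $\gamma<\varphi(d)$, then $\gamma$ lifts to $[0,d]$ when $d$ is good, and to $[0,w]$ when $d\le w$. $\blacksquare$

**Proof of (a).** Let $b$ be an order unit of $K$, and fix order units $u\in G$ and $v\in H$. Choose $n\ge1$ with $u\otimes v\le nb$. By (D), choose an order unit $e$ with $ne\le u$. The element $w=e\otimes v$ is good by Proposition 2, and $nw\le nb$. Since $K$ is a dimension group, it is unperforated, so $w\le b$.

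The element $b-w$ is a sum of tensors of positive elements, and $e$ and $v$ are order units. Hence $b-w\le Nw$ for some $N$. Riesz decomposition gives
$$b=w+d_1+\dots+d_N,\qquad 0\le d_j\le w.$$
Adding the $d_j$ one at a time, Lemma 3 shows that $b$ is good. $\blacksquare$

**Proof of (b).** Every nonzero element of $K^+$ is a sum of tensors $p\otimes q$ with $p$ and $q$ positive and nonzero. By Lemma 3, it suffices to show that each such tensor is good.

Put $I=I(p)$ and $J=I(q)$. Since $\sigma(I)=\sigma(G)$ and $\tau(J)=\tau(H)$, the restrictions $\sigma|_I$ and $\tau|_J$ are traces, and their tensor product has range $\varphi(K)$.

Every positive element $p'\in I$ satisfies (D) and (Q) within $I$, because the witnesses $e\in[0,p']$ and $x\in[0,np']$ lie in $I$. The same holds in $J$. So Proposition 2 applies to $I$ and $J$, with order units $p$ and $q$. It lifts every number in $\varphi(K)\cap[0,\varphi(p\otimes q)]$ to the interval $[0,p\otimes q]$ of $I\otimes J$.

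The natural map $I\otimes J\to K$ preserves order and trace values. Hence $p\otimes q$ is good in $K$. $\blacksquare$

## 4. Beyond dimension groups

The proof of (b) used only (D), (Q) and the condition on ideals. It therefore proves the following statement without change.

**Corollary.** *Let $G$ and $H$ be arbitrary partially ordered abelian groups with traces $\sigma$ and $\tau$. Suppose that all their positive elements satisfy (D) and (Q). Suppose also that $\sigma(I(p))=\sigma(G)$ and $\tau(I(q))=\tau(H)$ for all nonzero $p\in G^+$ and $q\in H^+$. Then $\sigma\otimes\tau$ is a good trace on $G\otimes H$.*
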